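# A short proof of the boundary Harnack principle for subordinate Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved the boundary Harnack principle in κ-fat open sets for subordinate Brownian motions whose Laplace exponent is a complete Bernstein function comparable to a regularly varying function. We give a short, self-contained proof, valid in every dimension and for every open set. It uses one stopping time, one second-moment inequality and one convergent series. The Harnack inequality and the Carleson estimate follow as corollaries.

## 1. Introduction

### 1.1 The theorem

Let $W$ be Brownian motion in $\mathbb R^d$, $d\ge1$, with generator $\Delta$. Let $X_t=W_{S_t}$, where $S$ is an independent subordinator with Laplace exponent
$$
\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda t})\,\mu(t)\,dt .
$$
We make the assumption of [KSV1]:

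**(H)** The density $\mu$ is completely monotone, and $\phi(\lambda)\asymp\lambda^{\alpha/2}\ell(\lambda)$ as $\lambda\to\infty$, where $0<\alpha<2$ and $\ell$ is slowly varying at infinity.

For a bounded open set $U$, let $\tau_U=\inf\{t\ge0:X_t\notin U\}$. This time is almost surely finite, because $X$ makes arbitrarily long jumps. A measurable function $u:\mathbb R^d\to[0,\infty)$ is *regular harmonic* in $U$ if $u(x)=\mathbb E_x u(X_{\tau_U})$ for all $x\in U$.

**Theorem 1.** *Assume (H) and let $0<a<1$. There is a constant $C=C(d,\phi,a)$ with the following property. Let $Q\in\mathbb R^d$ and $0<R\le1$, and let $U\subset B(Q,R)$ be open. If $u,v\ge0$ are regular harmonic in $U$ and vanish on $B(Q,R)\setminus U$, then*
$$
u(x)v(y)\le C\,u(y)v(x),\qquad x,y\in U\cap B(Q,aR).
$$
*Moreover, each of $u,v$ is either strictly positive on $U$ or identically zero on $U$.*

This contains the main result of [KSV1], Theorem 4.22. There, $D$ is κ-fat with characteristics $(R_0,\kappa)$, $Q\in\partial D$, $r\le R_0\wedge\frac14$, and $A=A_r(Q)$ is the centre of a ball of radius $\kappa r$ inside $D\cap B(Q,r)$. Take $R=2r$, $a=\frac12$, $U=D\cap B(Q,2r)$ and $y=A$. Whenever the quotients are defined, Theorem 1 gives
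$$
C^{-1}\frac{u(A)}{v(A)}\le\frac{u(x)}{v(x)}\le C\,\frac{u(A)}{v(A)},\qquad x\in D\cap B(Q,r).
$$
The further assumptions of [KSV1], namely $\alpha<d$ and a transience condition when $d\le2$, are not needed.

### 1.2 Previous proofs

The statement of Theorem 1 is known. For stable processes it is due to Bogdan [B] in Lipschitz domains, Song and Wu [SW] in κ-fat sets, and Bogdan, Kulczycki and Kwaśnicki [BKK1] uniformly over all open sets. Beyond the stable case, the principal proofs are the following.

- The proof in [KSV1] uses Green function asymptotics, fluctuation theory, the interior Harnack inequality and Poisson kernel estimates. Its extension to all open sets in [KSV2] also relies on one-dimensional estimates and Poisson kernels.
- Bogdan, Kumagai and Kwaśnicki [BKK2] treat general jump processes, using duality, Green function bounds and a regularization of harmonic measure. Grzywny and Kwaśnicki [GK] apply this to unimodal Lévy processes, after proving new potential kernel estimates.
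- Cao and Chen [CC] prove the uniform principle on metric measure spaces without Green functions or duality. Their key exit estimate is obtained by a box method. Chen and Wang [CW] prove a non-scale-invariant version that allows diffusion parts, by comparing Green functions.
- Ros-Oton and Serra [RS] give a short barrier proof for continuous viscosity solutions. It quotes the supremum estimate of Caffarelli and Silvestre [CS]. It also requires a kernel comparable to $|y|^{-d-\alpha}$, so it does not cover (H).

Several of these papers treat much more general processes than we do.

### 1.3 What is new

The contribution is the proof. We cap the Lévy density at its value at radius $r$ and call the jumps belonging to the capped density *marked*. Starting from $x$, we stop at the first marked jump or on leaving $U\cap B(x,r)$, whichever comes first. Let $p$ be the probability of stopping at a marked jump. Let $q$ be the probability of stopping earlier, at a point outside $B(x,r)$. Chebyshev's inequality gives
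$$
q\le Kp .
$$
This one inequality supplies three estimates that are usually proved separately:

- It controls decay at the boundary, where $p$ is small.
- Since $p+q\le1$, it gives $q\le K/(K+1)<1$, which yields the supremum estimate.
- In the interior $p+q=1$, so it gives the lower bound $p\ge1/(K+1)$.

No Green function, Poisson kernel, generator, barrier or prior Harnack inequality appears. We use only textbook facts: the Lévy–Itô decomposition, the strong Markov property, optional stopping, the formula for the Lévy measure of a subordinate process, and Bernstein's theorem. The required properties of the Lévy density are proved directly from (H) in Section 3.

Several ingredients have precedents. Factorizing $u$ into a geometric factor and an integral of $u$ is the strategy of [BKK1]. Splitting off finitely many jumps is Meyer's construction [Me], and Malmquist [Ma] uses a related "small/flat" splitting for the interior Harnack inequality. Exit estimates by truncated second moments appear in Pruitt [P], and $q\le Kp$ is an analogue of [KSV1, Lemma 4.15]. Iteration along summable radii is standard; compare [BL].

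## 2. The proof from two properties of the Lévy density

In this section $X$ is any symmetric pure-jump Lévy process with Lévy density $j(|y|)$, where $j$ is positive and non-increasing. Put
$$
k_r(y)=j(|y|\vee r),\qquad \Lambda_r=\int k_r(y)\,dy<\infty,\qquad M_ru(x)=\frac1{\Lambda_r}\int u(y)\,k_r(y-x)\,dy .
$$
We assume that there is $K\ge2$ such that, for all $0<r\le1$,
$$
j(s)\le K\,j(s+r)\quad\text{for all } s\ge r, \tag{A}
$$
$$
\int_{|y|<r}|y|^2j(|y|)\,dy\le Kr^2\Lambda_r . \tag{B}
$$
Lemma 4 below shows that (H) implies these assumptions. Write $\gamma=\log_2K$ and $\theta=K/(K+1)$.

Condition (A) lets us change the centre and the radius of the average $M_r$. For $u\ge0$, $0<\rho\le r\le1$ and $n\in\mathbb N$,
$$
M_ru(x)\le K^nM_ru(x')\quad\text{if }|x-x'|\le nr, \tag{1}
$$
$$
M_\rho u(x)\le K(r/\rho)^\gamma M_ru(x). \tag{2}
$$

For (1), monotonicity of $j$ and (A) with $s=|y|\vee r$ give $k_r(y)\le Kk_r(y+z)$ whenever $|z|\le r$. Apply this $n$ times.

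For (2), note that $k_r\le k_\rho\le\frac{j(\rho)}{j(r)}k_r$, so that $M_\rho u\le\frac{j(\rho)}{j(r)}M_ru$. By (A), $j(s)\le Kj(2s)$ for $s\le1$. Applying this $\lceil\log_2(r/\rho)\rceil$ times gives $j(\rho)\le K(r/\rho)^\gamma j(r)$.

**Lemma 2 (one step).** *Let $U$ be bounded and open, $x\in U$ and $0<r\le1$. There is a number $p=p_U(x,r)\in(0,1]$ such that every $u\ge0$ that is regular harmonic in $U$ and vanishes on $B(x,r)\setminus U$ satisfies*
$$
K^{-1}p\,M_ru(x)\;\le\;u(x)\;\le\;Kp\,M_ru(x)+\min\{Kp,\theta\}\sup_{|z-x|\le2r}u(z). \tag{3}
$$
*If $B(x,r)\subset U$, then $p\ge1/(K+1)$.*

*Proof.* Under $\mathbb P_x$, write $X=Y+Z$ with $Y$ and $Z$ independent. Here $Z$ is compound Poisson with Lévy density $k_r$. The process $Y$ starts at $x$, is symmetric, and has Lévy density $j(|y|)-k_r(y)$. In particular, the jumps of $Y$ have length at most $r$.

Let $T$ be the first jump time of $Z$. Then $Y$, $T$ and $Z_T$ are independent, $T$ is exponential with rate $\Lambda_r$, and $Z_T$ has density $k_r/\Lambda_r$. Let $\sigma\in(0,\infty]$ be the exit time of $Y$ from $U\cap B(x,r)$. Set
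$$
\eta=\sigma\wedge T,\qquad p=\mathbb P_x(T<\sigma),\qquad q=\mathbb P_x\big(\sigma<T,\ |Y_\sigma-x|\ge r\big).
$$
By independence, $\sigma\ne T$ almost surely, and
$$
p=\mathbb E_x\big[1-e^{-\Lambda_r\sigma}\big]=\Lambda_r\,\mathbb E_x\eta>0 .
$$

*Bounding $q$.* Let $m=\int|y|^2\big(j(|y|)-k_r(y)\big)\,dy$, so that $m\le Kr^2\Lambda_r$ by (B). The process $|Y_t-x|^2-mt$ is a martingale. Optional stopping at $\eta\wedge t$ and Fatou's lemma give
$$
r^2q\le\mathbb E_x|Y_\eta-x|^2\le m\,\mathbb E_x\eta\le Kr^2p .
$$
Since also $p+q\le1$, we get $q\le\min\{Kp,\theta\}$. If $B(x,r)\subset U$, then $p+q=1$, and hence $p\ge1/(K+1)$.

*Stopping $u$.* For $t<\eta$ we have $X_t=Y_t\in U$, so $\eta\le\tau_U$. The strong Markov property, in the filtration of the Lévy process $(Y,Z)$, therefore gives $u(x)=\mathbb E_xu(X_\eta)$. Integrating out $Z_T$, we obtain
$$
u(x)=\mathbb E_x\big[M_ru(Y_T);\,T<\sigma\big]+\mathbb E_x\big[u(Y_\sigma);\,\sigma<T\big].
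$$
In the first term $|Y_T-x|<r$. By (1), this term lies between $K^{-1}p\,M_ru(x)$ and $Kp\,M_ru(x)$.

In the second term, either $Y_\sigma\in B(x,r)\setminus U$, where $u$ vanishes, or $r\le|Y_\sigma-x|\le2r$. So this term lies between $0$ and $q\sup_{|z-x|\le2r}u(z)$. This proves (3). ∎

Applying the same lemma at smaller radii removes the supremum from (3).

**Proposition 3 (factorization).** *There is a constant $C_0=C_0(K)$ such that, in the setting of Lemma 2, if $u$ vanishes on $B(x,4r)\setminus U$, then*
$$
K^{-1}\,p_U(x,r)\,M_ru(x)\;\le\;u(x)\;\le\;C_0\,p_U(x,r)\,M_ru(x). \tag{4}
$$

*Proof.* The lower bound is part of (3). For the upper bound, suppose first that $u$ is bounded. For $n\ge1$ put
$$
r_n=\frac r{n^2},\qquad s_n=2(r_1+\dots+r_n)<4r,\qquad N_n=\sup_{|z-x|\le s_n}u(z).
$$
Let $n\ge2$ and $|z-x|\le s_{n-1}$. If $z\notin U$, then $u(z)=0$. If $z\in U$, apply (3) at $z$ with radius $r_n$, and then use (2) and (1):
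$$
u(z)\le K\,M_{r_n}u(z)+\theta N_n\le K^6n^{2\gamma}M_ru(x)+\theta N_n .
$$
Thus $N_{n-1}\le K^6n^{2\gamma}M_ru(x)+\theta N_n$. Since $\theta<1$ and the sequence $(N_n)$ is bounded, iteration gives
$$
N_1\le C_1M_ru(x),\qquad C_1=K^6\sum_{n\ge2}n^{2\gamma}\theta^{n-2}<\infty .
$$
The supremum in (3) is exactly $N_1$. Hence $u(x)\le Kp\,(1+C_1)M_ru(x)$, which is (4) with $C_0=K(1+C_1)$.

For general $u$, set $u_i(z)=\mathbb E_z\big[(u\wedge i)(X_{\tau_U})\big]$ for $z\in\mathbb R^d$ and $i\in\mathbb N$. Each $u_i$ is bounded, equals $u\wedge i$ outside $U$, and is regular harmonic in $U$. Also $u_i\uparrow u$ everywhere. Since $p$ does not depend on the function,
$$
u_i(x)\le C_0\,p\,M_ru_i(x)\le C_0\,p\,M_ru(x).
$$
Let $i\to\infty$. ∎

**Proof of Theorem 1, given (A) and (B).** Put $r=(1-a)R/4$ and $n=\lceil8a/(1-a)\rceil$. Let $x,y\in U\cap B(Q,aR)$. Then $|x-y|\le nr$, and the balls $B(x,4r)$ and $B(y,4r)$ lie in $B(Q,R)$. Using (4), then (1), then (4) again,
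$$
\begin{aligned}
u(x)v(y)&\le C_0^2\,p_U(x,r)\,p_U(y,r)\,M_ru(x)\,M_rv(y)\\
&\le C_0^2K^{2n}\,p_U(x,r)\,p_U(y,r)\,M_ru(y)\,M_rv(x)\\
&\le C_0^2K^{2n+2}\,u(y)v(x).
\end{aligned}
$$

For the last assertion, note that (4) holds at every point of $U$ for a sufficiently small radius. If $u$ vanishes at one point of $U$, the lower bound shows that $u=0$ almost everywhere. The upper bound then shows that $u=0$ throughout $U$. The same applies to $v$. ∎

## 3. The Lévy density under (H)

The estimates in this section are known; compare [KSV1, Theorem 3.4 and Proposition 3.5]. The proof below uses nothing about slowly varying functions beyond their definition.

**Lemma 4.** *Under (H), $X$ is a symmetric pure-jump Lévy process with Lévy density $j(|y|)$, where $j$ is positive, non-increasing, and satisfies (A) and (B).*

*Proof.* The constants $c,c_1,c_2,\dots$ are positive and depend only on $d$ and $\phi$. For fixed $L>1$, assumption (H) gives
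$$
\limsup_{\lambda\to\infty}\frac{\phi(\lambda/L)+\phi(L\lambda)/L}{\phi(\lambda)}\le c\,\big(L^{-\alpha/2}+L^{\alpha/2-1}\big),
$$
with $c$ independent of $L$. We may therefore fix $L>1$ and $\lambda_0\ge1$ such that
$$
\phi(\lambda/L)+\phi(L\lambda)/L\le\tfrac14\phi(\lambda),\qquad\lambda\ge\lambda_0. \tag{5}
$$
Dividing by $\lambda$ and letting $\lambda\to\infty$ gives $b/L+b\le b/4$, so $b=0$. By the subordination formula [S, Theorem 30.1], $X$ is symmetric and pure-jump, with
$$
j(s)=\int_0^\infty(4\pi t)^{-d/2}e^{-s^2/(4t)}\mu(t)\,dt. \tag{6}
$$
This function is positive and decreasing.

By Bernstein's theorem [SSV, Theorem 1.4], the completely monotone function $\mu$ is the Laplace transform of a positive measure on $[0,\infty)$. That measure has no atom at $0$, because $\mu$ is integrable at infinity. Writing it as $w\,\nu(dw)$, we have
$$
\mu(t)=\int_{(0,\infty)}e^{-tw}\,w\,\nu(dw),\qquad \phi(\lambda)=\int_{(0,\infty)}\frac{\lambda}{\lambda+w}\,\nu(dw). \tag{7}
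$$

*Step 1: a lower bound for $j$.* For all $w>0$,
$$
\frac\lambda{\lambda+w}\le\frac{2\lambda/L}{\lambda/L+w}+\frac{2\lambda}{L\lambda+w}+\mathbf 1_{[\lambda/L,\,L\lambda]}(w).
$$
Indeed, the first term suffices for $w<\lambda/L$, the second for $w>L\lambda$, and the third otherwise. Integrating against $\nu$ and using (5), we get $\nu([\lambda/L,L\lambda])\ge\phi(\lambda)/2$ for $\lambda\ge\lambda_0$. Hence, by (7),
$$
\mu(1/\lambda)\ge\frac{e^{-L}}{2L}\,\lambda\phi(\lambda),\qquad\lambda\ge\lambda_0 .
$$
Take $\lambda=r^{-2}$ and restrict the integral in (6) to $t\le r^2$. Since $\mu$ is decreasing,
$$
j(2r)\ge r^{2-d}\mu(r^2)\int_0^1(4\pi t)^{-d/2}e^{-1/t}\,dt\ge c_1r^{-d}\phi(r^{-2})
$$
for $r\le\lambda_0^{-1/2}$. For $\lambda_0^{-1/2}\le r\le1$ we have $\phi(r^{-2})\le\phi(\lambda_0)$ and $r^dj(2r)\ge\lambda_0^{-d/2}j(2)$. Therefore
$$
\phi(r^{-2})\le c_2\,r^dj(2r),\qquad0<r\le1. \tag{8}
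$$

*Step 2: condition (B) and doubling.* Let $0<r\le1$ and $I(r)=\int_{|y|<r}|y|^2j(|y|)\,dy$. The Gaussian density in (6) has mass $1$ and second moment $2d\cdot t$. Using $1\wedge z\le2(1-e^{-z})$ and then (8),
$$
I(r)\le\int_0^\infty\min\{r^2,\,2d\cdot t\}\,\mu(t)\,dt\le4d\,r^2\phi(r^{-2})\le c_3\,r^{d+2}j(2r).
$$
Since $\Lambda_r\ge|B(0,r)|\,j(2r)$, this proves (B). On the other hand, $I(r)\ge j(r)\int_{|y|<r}|y|^2\,dy$, so the same bound gives
$$
j(r)\le c_4\,j(2r),\qquad0<r\le1. \tag{9}
$$

*Step 3: condition (A).* Substitute $t=sz$ in (6) and use (7):
$$
g(s):=s^{d/2-1}j(s)=\int_0^\infty\!\!\int_{(0,\infty)}(4\pi z)^{-d/2}\,e^{-s\left(\frac1{4z}+zw\right)}\,w\,\nu(dw)\,dz .
$$
Thus $g$ is a mixture of exponentials, so it is log-convex by Hölder's inequality. Consequently $g(s)/g(s+r)$ is non-increasing in $s$. For $0<r\le1$ and $s\ge r$, comparison with its value at $s=r$ gives
$$
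\frac{j(s)}{j(s+r)}\le\Big(\frac{s+r}{2s}\Big)^{d/2-1}\frac{j(r)}{j(2r)}\le\sqrt2\,c_4 .
$$
Here we used (9) and $\frac12<\frac{s+r}{2s}\le1$. This proves (A). ∎

The proof of Theorem 1 is now complete.

## 4. The Harnack inequality and the Carleson estimate

The other two principal results of [KSV1, Section 4] follow at once. We assume (H).

**Corollary 5** (Harnack inequality; [KSV1, Theorem 4.7 and Corollary 4.8]). *Let $0<a<1$ and $0<R\le1$. Let $u\ge0$ be harmonic in $B(Q,R)$, that is, regular harmonic in every open set with compact closure in $B(Q,R)$. Then $u(x)\le C(d,\phi,a)\,u(y)$ for all $x,y\in B(Q,aR)$.*

*Proof.* Apply Theorem 1 with $\sqrt a\,R$ in place of $R$ and $\sqrt a$ in place of $a$, taking $U=B(Q,\sqrt a\,R)$ and $v\equiv1$. ∎

**Corollary 6** (Carleson estimate; [KSV1, Corollary 4.21]). *Let $D$ be open, let $r,\kappa\in(0,\frac12]$, and suppose $B(A,\kappa r)\subset D\cap B(Q,r)$. If $u\ge0$ is regular harmonic in $D\cap B(Q,2r)$ and vanishes on $B(Q,2r)\setminus D$, then*
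$$
u(x)\le C(d,\phi,\kappa)\,u(A),\qquad x\in D\cap B(Q,\tfrac32r).
$$

*Proof.* Put $U=D\cap B(Q,2r)$, $\rho=\kappa r/4$ and $n=\lceil10/\kappa\rceil$. Then $B(x,4\rho)\subset B(Q,2r)$ and $|x-A|\le n\rho$. Since $B(A,\rho)\subset U$, Lemma 2 gives $p_U(A,\rho)\ge1/(K+1)$. By (4), (1) and the lower bound in (3),
$$
u(x)\le C_0M_\rho u(x)\le C_0K^nM_\rho u(A)\le C_0K^{n+1}(K+1)\,u(A).\qquad∎
$$
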